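\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[total={150mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{SA}{Standing Assumption}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\id}{{\rm id}}
\newcommand{\sub}{{\rm sub}}

\begin{document}

\begin{frontmatter}
\title{When the three kinds of ideals in fuzzy orders coincide}
\author{Claude}
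\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper characterizes the commutative integral quantales over which forward Cauchy ideals coincide with irreducible ideals, those over which they coincide with flat ideals, and those over which every flat ideal is irreducible. For an arbitrary left continuous t-norm, the three kinds of ideals coincide if and only if an explicit first-order condition holds, and this can be tested on fuzzy orders with two points. For completely distributive quantales, no test on finite fuzzy orders suffices.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Directedness of a non-empty lower set $I$ in a partially ordered set can be expressed in three ways:
\begin{itemize}\setlength{\itemsep}{-2pt}
\item $I$ is generated by an eventually monotone net;
\item whenever $I$ meets each of two upper sets, it meets their intersection;
\item $I$ is not the union of two smaller lower sets.
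\end{itemize}
When the truth values come from a quantale $\CQ$, these descriptions give three classes of fuzzy lower sets: the class $\CW$ of forward Cauchy ideals \cite{FSW,Wagner97}, the class $\CF$ of flat ideals \cite{Vickers}, and the class $\CI$ of irreducible ideals \cite{Zhang18}. Each class carries its own notion of directed completeness, so it matters for quantitative domain theory when they agree.

Vickers \cite{Vickers} proved that $\CF=\CW$ for Lawvere's quantale. Li, Lai and Zhang \cite{LLZ} compared flat completeness with Yoneda completeness over continuous t-norms. The closest work to ours is that of Lai, Zhang and Zhang \cite{LZZ}. They determined the quantales with $\CW\subseteq\CF$ and those with $\CW\subseteq\CI$, and showed that $\CI=\CW$ for linearly ordered quantales. Their main theorem states that, for a \emph{continuous} t-norm, each of the inclusions $\CF\subseteq\CW$ and $\CF\subseteq\CI$ is equivalent to the absence of non-trivial idempotents. The later accounts \cite{LZZflat,Notes} also work with continuous t-norms.

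That theorem depends on divisibility and on the classification of continuous Archimedean t-norms, and its statement fails without continuity. The nilpotent minimum has a continuum of idempotents, yet the three classes coincide for it \cite{LZZ}. We first compare the three classes over an arbitrary commutative integral quantale, and then find the correct condition for all left continuous t-norms. The paper is organized in the following way.

Section 2 fixes notation and states the results that are quoted.

Section 3 proves that $\CI=\CW$ if and only if $\CQ$ is dually meet continuous and its unit is \emph{approximated} in the sense of Hofmann and Reis \cite{HR}, that is, the elements totally below $1$ form a directed set with join $1$.

Section 4 characterizes the quantales with $\CF\subseteq\CI$. It also proves that $\CF=\CW$ if and only if $\CQ$ is meet continuous, has an approximated unit, and is \emph{rigid}. Rigidity is a condition on the flat ideals of the single $\CQ$-ordered set $(Q,d_R)$.

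Section 5 makes rigidity explicit. For every linearly ordered quantale, and so for every left continuous t-norm, each of $\CF\subseteq\CW$ and $\CF\subseteq\CI$ holds if and only if there are no elements $\rho<b<1$ such that
\[b\&q=q\quad\text{whenever}\quad p\&\rho<q\leq p\&b\ \text{ for some }p.\]
Equivalently, flat ideals of $\CQ$-ordered sets with two points are principal. The two-point test also works for finite and algebraic quantales.

Section 6 disproves the natural conjecture that this test works for every meet continuous quantale with an approximated unit. We construct a completely distributive one over which $\CF\neq\CW$, although all flat ideals of all finite $\CQ$-ordered sets are principal. So the general criteria of Section 4, which quantify over maps $Q\lra Q$, cannot be replaced by tests on finite $\CQ$-ordered sets. We do not attempt to characterize the inclusion $\CI\subseteq\CF$.

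\section{Preliminaries}

\begin{SA}
A quantale $\CQ=(Q,\&)$ is always commutative and integral, with $0\neq1$. We abbreviate $p\&q$ to $pq$, and write $\ra$ for the implication.
\end{SA}

The quantale is \emph{meet continuous} if binary meets distribute over directed joins in $Q$, and \emph{dually meet continuous} if binary joins distribute over filtered meets.

A \emph{$\CQ$-ordered set} is a set $A$ with a map $A(-,-):A\times A\lra Q$ such that $A(x,x)=1$ and $A(y,z)A(x,y)\leq A(x,z)$. A map $\phi:A\lra Q$ is a \emph{fuzzy lower set} if $\phi(y)A(x,y)\leq\phi(x)$ for all $x,y$. A map $\psi:A\lra Q$ is a \emph{fuzzy upper set} if $A(x,y)\psi(x)\leq\psi(y)$ for all $x,y$. Constant maps are of both kinds, and we denote them by their values. For fuzzy lower sets $\phi,\lam$ and a fuzzy upper set $\psi$, put
\[\sub(\phi,\lam)=\bw_{x}(\phi(x)\ra\lam(x)),\qquad \phi\otimes\psi=\bv_x\phi(x)\psi(x).\]
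Then $\phi\otimes(pA(x,-))=p\phi(x)$. We call $\phi$ \emph{inhabited} if $\bv_x\phi(x)=1$. In that case $\phi\otimes q=q=\sub(\phi,q)$ for each constant $q$.

If $g:A\lra B$ preserves $\CQ$-order, then $g^\ra(\phi)=\bv_x\phi(x)B(-,g(x))$ satisfies
\begin{equation}\label{image}
\sub(g^\ra(\phi),\lam)=\sub(\phi,\lam\circ g),\qquad g^\ra(\phi)\otimes\psi=\phi\otimes(\psi\circ g).
\end{equation}
The formula $d_R(x,y)=y\ra x$ defines a $\CQ$-order on $Q$. The fuzzy lower sets of $A$ are precisely the $\CQ$-order preserving maps $A\lra(Q,d_R)$.

A net $\{x_i\}$ in $A$ is \emph{forward Cauchy} if $\bv_i\bw_{i\leq j\leq k}A(x_j,x_k)=1$. It \emph{generates} the fuzzy lower set $\bv_i\bw_{j\geq i}A(-,x_j)$.

\begin{defn}(\cite{LZZ}) A fuzzy lower set $\phi$ of $A$ is
\begin{enumerate}[(1)]
\item a \emph{forward Cauchy ideal} if it is generated by a forward Cauchy net;
\item a \emph{flat ideal} if it is inhabited and $\phi\otimes-$ preserves binary meets of fuzzy upper sets;
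\item an \emph{irreducible ideal} if it is inhabited and $\sub(\phi,-)$ preserves binary joins of fuzzy lower sets.
\end{enumerate}
\end{defn}

Inclusions between $\CW$, $\CF$ and $\CI$ refer to all $\CQ$-ordered sets. The \emph{principal} ideals $A(-,a)$ belong to all three classes. By \eqref{image}, $g^\ra$ sends flat ideals to flat ideals. An element $a$ is a \emph{supremum} of $\phi$ if $A(a,x)=\sub(\phi,A(-,x))$ for all $x$. We call $A$ \emph{Yoneda complete} (\emph{flat complete}, resp.) if all its forward Cauchy ideals (flat ideals, resp.) have suprema.

\begin{thm}[{\cite[Section 3]{LZZ}}]\label{known} Let $\CQ$ be a quantale.
\begin{enumerate}[(1)]
\item $\CW\subseteq\CF$ if and only if $\CQ$ is meet continuous.
\item $\CW\subseteq\CI$ if and only if $\CQ$ is dually meet continuous.
\item If $(p\ra0)\ra0=p$ for all $p\in Q$, then $\CF=\CI$.
\end{enumerate}
\end{thm}

We write $t\lhd1$, and say that $t$ is \emph{totally below} $1$, if every subset of $Q$ with join $1$ has a member above $t$. Put
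\[m_t=\bv\{q\in Q\mid t\not\leq q\}.\]
Then $t\lhd1$ if and only if $m_t<1$. Also, $q\not\leq m_t$ implies $t\leq q$.

\begin{defn}(\cite{HR}) The unit of $\CQ$ is \emph{approximated} if $T=\{t\in Q\mid t\lhd1\}$ is directed and has join $1$.\end{defn}

This is the condition imposed on the unit of Flagg's value quantales \cite{Flagg}, without complete distributivity. An approximated unit is \emph{join irreducible}: $p\vee q=1$ implies $p=1$ or $q=1$. Indeed, if $p,q<1$, then some $t\in T$ is below neither of them. The unit of a linearly ordered quantale is always approximated. The unit of a finite quantale is approximated if and only if it is join irreducible.

\section{Irreducible ideals and forward Cauchy ideals}

\begin{thm}\label{IW} Irreducible ideals coincide with forward Cauchy ideals if and only if $\CQ$ is dually meet continuous and its unit is approximated.\end{thm}

The proof needs a lemma and two propositions. The propositions will be used for flat ideals as well.

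\begin{lem}\label{nets} Let $\phi$ be generated by a forward Cauchy net $\{x_i\}$. Then $\bv_i\bw_{j\geq i}\phi(x_j)=1$. A fuzzy lower set $\lam$ satisfies $\phi\leq\lam$ if and only if $\bv_{j\geq i}\lam(x_j)=1$ for every $i$.\end{lem}

\begin{proof} For $j\geq i$ we have $\phi(x_j)\geq\bw_{i\leq k\leq l}A(x_k,x_l)$. This gives the first assertion, and with it the necessity in the second. For sufficiency, observe that for all $x$ and $i$,
\[\bw_{j\geq i}A(x,x_j)=\bv_{k\geq i}\Big(\lam(x_k)\bw_{j\geq i}A(x,x_j)\Big)\leq\lam(x).\qedhere\]
\end{proof}

Call a fuzzy lower set $\phi$ \emph{coprime} if it is inhabited and, for all fuzzy lower sets $\lam_1,\lam_2$, the inequality $\phi\leq\lam_1\vee\lam_2$ implies $\phi\leq\lam_1$ or $\phi\leq\lam_2$. Two facts will be used repeatedly.
\begin{itemize}\setlength{\itemsep}{-2pt}
\item If $1$ is join irreducible, then irreducible ideals are coprime.
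\item On a finite $\CQ$-ordered set, every coprime $\phi$ is principal. Indeed, from $\phi=\bv_z\phi(z)A(-,z)$ we get $\phi=\phi(z)A(-,z)$ for some $z$, and $\phi(z)=1$ as $\phi$ is inhabited.
\end{itemize}

\begin{prop}\label{coprime} If the unit is approximated, then a fuzzy lower set is a forward Cauchy ideal if and only if it is coprime.\end{prop}

\begin{proof} Let $\phi$ be generated by a forward Cauchy net $\{x_i\}$. It is inhabited by Lemma \ref{nets}. Suppose $\phi\not\leq\lam_1$ and $\phi\not\leq\lam_2$. By the same lemma, there is some $i$ for which both $\bv_{j\geq i}\lam_1(x_j)$ and $\bv_{j\geq i}\lam_2(x_j)$ are smaller than $1$. So is their join, hence $\phi\not\leq\lam_1\vee\lam_2$.

Conversely, let $\phi$ be a coprime fuzzy lower set of $A$.

\textbf{Step 1}. We construct a filter on $A$. For $S\subseteq A$, put $\phi_S=\bv_{z\in S}\phi(z)A(-,z)$. Then $\phi_\varnothing=0\neq\phi=\phi_A$ and $\phi_{S\cup S'}=\phi_S\vee\phi_{S'}$. As $\phi$ is coprime,
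\[\mathfrak F=\{S\subseteq A\mid\phi_{A\setminus S}\neq\phi\}\]
is a proper filter, and $\phi_S=\phi$ for each $S\in\mathfrak F$. For $t\in T$ and $y\in A$, let
\[G_t=\{z\mid\phi(z)\not\leq m_t\},\qquad N(y,t)=\{z\mid A(y,z)\geq t\}.\]
We have $G_t\in\mathfrak F$, because $\phi_{A\setminus G_t}\leq m_t<1$. If $y\in G_t$, then $N(y,t)\in\mathfrak F$, because $\phi_{A\setminus N(y,t)}(y)\leq m_t$.

\textbf{Step 2}. We turn $\mathfrak F$ into a net, by a recursion familiar from the study of left K-Cauchy filters in quasi-uniform spaces. The indices are the finite subsets of $\mathfrak F\times T$, ordered by inclusion. By induction on the size of $i$, choose
\[x_i\in\bigcap_{(S,t)\in i}(S\cap G_t)\ \cap\ \bigcap_{j\subsetneq i}\ \bigcap_{(S,t)\in j}N(x_j,t).\]
This is possible since the right side is a finite intersection of members of $\mathfrak F$. If $(A,t)\in j\subseteq k$, then $A(x_j,x_k)\geq t$. Hence the net is forward Cauchy. It is eventually in each member of $\mathfrak F$.

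\textbf{Step 3}. The ideal $\phi'$ generated by this net is $\phi$. Let $t\in T$. Eventually $x_j\in G_t$, so eventually $\phi(x_j)\geq t$. As $t$ is arbitrary, Lemma \ref{nets} gives $\phi'\leq\phi$. For $y\in G_t$ the net is eventually in $N(y,t)$, so $\phi'(y)\geq t$. Therefore
\[t\phi=t\phi_{G_t}\leq\bv_{y\in G_t}\phi'(y)A(-,y)\leq\phi'.\]
Taking the join over $t\in T$ gives $\phi\leq\phi'$.
\end{proof}

\begin{prop}\label{universal} For each quantale $\CQ$ there are a $\CQ$-ordered set $A$ and a fuzzy lower set $\phi$ of $A$ with the following properties:
\begin{enumerate}[(1)]
\item if $\CQ$ is meet continuous, then $\phi$ is a flat ideal;
\item if $\CQ$ is dually meet continuous, then $\phi$ is an irreducible ideal;
\item if $\phi$ is a forward Cauchy ideal, then the unit is approximated.
\end{enumerate}
\end{prop}

\begin{proof} Let $\mathcal C$ be the set of lower subsets of the lattice $Q$ that have join $1$. It is closed under binary intersections, since $S\cap S'$ contains $aa'$ for all $a\in S$ and $a'\in S'$. On $A=\{(S,a)\mid a\in S\in\mathcal C\}$ define
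\[A((S,a),(S',a'))=\begin{cases}1,&(S,a)=(S',a'),\\ a,&(S,a)\neq(S',a')\text{ and }S'\subseteq S,\\ 0,&\text{otherwise.}\end{cases}\]
This is a $\CQ$-order, and $\phi(S,a)=a$ is an inhabited fuzzy lower set.

(1) For a fuzzy upper set $\psi$, put $h_S(\psi)=\bv_{a\in S}a\psi(S,a)$. If $S'\subseteq S$, then
\[h_S(\psi)\leq\bw_{a'\in S'}\psi(S',a')\leq h_{S'}(\psi).\]
The first inequality holds as $\psi$ is an upper set, and the second as $\bv S'=1$. Taking $S'=S$ shows that $h_S$ preserves meets. Moreover, the join $\phi\otimes\psi=\bv_Sh_S(\psi)$ is directed. So $\phi\otimes-$ preserves binary meets when $\CQ$ is meet continuous.

(2) For a fuzzy lower set $\lam$, put $k_S(\lam)=\bw_{a\in S}(a\ra\lam(S,a))$. If $S'\subseteq S$, then in the same way
\[k_{S'}(\lam)\leq\bv_{a'\in S'}\lam(S',a')\leq k_S(\lam).\]
Hence $k_S$ preserves joins, and the meet $\sub(\phi,\lam)=\bw_Sk_S(\lam)$ is filtered. So $\sub(\phi,-)$ preserves binary joins when $\CQ$ is dually meet continuous.

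(3) Suppose a forward Cauchy net $\{(S_j,a_j)\}$ generates $\phi$. By Lemma \ref{nets}, the elements $d_i=\bw_{j\geq i}a_j$ form a directed set with join $1$. Given $S\in\mathcal C$, pick $a\in S$ with $a\neq0$. Since $\phi(S,a)\neq0$, eventually $A((S,a),(S_j,a_j))\neq0$. So eventually $a_j\in S_j\subseteq S$, and therefore every $d_i$ lies in $S$. This shows that $d_i\lhd1$ for all $i$. Each $t\lhd1$ is below some $d_i$, so $T$ is directed with join $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IW}] If the unit is approximated, then $\CI\subseteq\CW$ by Proposition \ref{coprime}. If $\CQ$ is also dually meet continuous, then equality holds by Theorem \ref{known}(2). Conversely, suppose $\CI=\CW$. Then $\CQ$ is dually meet continuous by Theorem \ref{known}(2), and its unit is approximated by Proposition \ref{universal}.\end{proof}

\section{Flat ideals over an arbitrary quantale}

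Both theorems of this section rest on the following inequality.

\begin{lem}\label{cross} Let $\phi$ be a flat ideal of $A$, let $\lam_1,\lam_2$ be fuzzy lower sets, and let $c=\sub(\phi,\lam_1\vee\lam_2)$. Then $c\,\phi(x)\phi(y)\leq\lam_1(x)\vee\lam_2(y)$ for all $x,y\in A$.\end{lem}

\begin{proof} Flatness, applied to $A(x,-)$ and $A(y,-)$, gives
\[\phi(x)\phi(y)\leq\phi(x)\wedge\phi(y)=\bv_z\phi(z)\big(A(x,z)\wedge A(y,z)\big).\]
Multiply by $c$ and use $c\phi(z)\leq\lam_1(z)\vee\lam_2(z)$. Each term is then at most $\lam_1(z)A(x,z)\vee\lam_2(z)A(y,z)\leq\lam_1(x)\vee\lam_2(y)$.\end{proof}

The identity map $\id$ of $Q$ is the principal ideal $d_R(-,1)$ of $(Q,d_R)$.

\begin{thm}\label{FI} For every quantale, the following are equivalent:
\begin{enumerate}[(1)]
\item Every flat ideal is irreducible.
\item $\sub(f,m\vee\id)=m\vee\sub(f,\id)$ for each flat ideal $f$ of $(Q,d_R)$ and each $m\in Q$.
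\end{enumerate}
\end{thm}

\begin{proof} $(1)\Rightarrow(2)$ This holds because $\sub(f,m)=m$.

$(2)\Rightarrow(1)$ Let $\phi$ be a flat ideal of $A$. For a fuzzy lower set $\lam$ of $A$, apply (2) to $f=\lam^\ra(\phi)$. By \eqref{image},
\[\sub(\phi,m\vee\lam)=m\vee\sub(\phi,\lam)\quad\text{for all }m\in Q.\]
Now let $c=\sub(\phi,\lam_1\vee\lam_2)$. By Lemma \ref{cross} and this identity, for each $y\in A$,
\[c\phi(y)\leq\sub(\phi,\lam_1\vee\lam_2(y))=\sub(\phi,\lam_1)\vee\lam_2(y).\]
Using the identity again, we obtain
\[c\leq\sub\big(\phi,\sub(\phi,\lam_1)\vee\lam_2\big)=\sub(\phi,\lam_1)\vee\sub(\phi,\lam_2).\]
The reverse inequality is clear.
\end{proof}

Let $f$ be a flat ideal of $(Q,d_R)$. From $f(z)(z\ra x)\leq f(x)$ we see that $f$ is monotone. Since $f$ is inhabited, we also get $f(x)\geq\bv_zf(z)x=x$. Flatness, applied to the constant $q$ and to $p\,d_R(x,-)$, gives
\begin{equation}\label{K}
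q\wedge pf(x)=\bv_{z\in Q}f(z)\big(q\wedge p(z\ra x)\big)\qquad(p,q,x\in Q).
\end{equation}

\begin{defn} A \emph{perturbation} of $\CQ$ is a flat ideal $f\neq\id$ of $(Q,d_R)$ such that $f\leq m\vee\id$ for some $m<1$. A quantale without perturbations is \emph{rigid}.\end{defn}

\begin{thm}\label{FW} Flat ideals coincide with forward Cauchy ideals if and only if $\CQ$ is meet continuous, has an approximated unit, and is rigid.\end{thm}

\begin{proof} Suppose $\CF=\CW$. Then $\CQ$ is meet continuous by Theorem \ref{known}(1), and its unit is approximated by Proposition \ref{universal}. A perturbation $f$ satisfies $f\leq m\vee\id$, $f\not\leq m$ and $f\not\leq\id$, so it is not coprime. By Proposition \ref{coprime}, none exists.

For the converse, by Theorem \ref{known}(1) and Proposition \ref{coprime}, it is enough to show that each flat ideal $\phi$ of a $\CQ$-ordered set $A$ is coprime.

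\textbf{Step 1}. If $\lam$ is a fuzzy lower set, $m<1$ and $\phi\leq m\vee\lam$, then $\phi\leq\lam$.

By \eqref{image}, the flat ideal $f=\lam^\ra(\phi)$ satisfies $f\leq m\vee\id$. Rigidity gives $f=\id$, so $\sub(\phi,\lam)=\sub(f,\id)=1$.

\textbf{Step 2}. If $\phi\leq\lam_1\vee\lam_2$ and $\phi\not\leq\lam_2$, then $\phi\leq\lam_1$.

Choose $t\lhd1$ with $t\not\leq\sub(\phi,\lam_2)$, so that $\phi\not\leq t\ra\lam_2$. Put $S=\{y\mid t\not\leq\lam_2(y)\}$ and $m=\bv_{y\in S}\phi(y)$. Then $\phi\leq m\vee(t\ra\lam_2)$, so $m=1$ by Step 1. By Lemma \ref{cross},
\[\phi(x)=\bv_{y\in S}\phi(x)\phi(y)\leq\lam_1(x)\vee m_t\]
for all $x$. Since $m_t<1$, Step 1 gives $\phi\leq\lam_1$.
\end{proof}

Together with Theorem \ref{IW}, this shows that $\CW=\CF=\CI$ if and only if $\CQ$ is meet continuous, dually meet continuous, rigid, and has an approximated unit. A condition of Nakayama type is sufficient for rigidity.

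\begin{prop}\label{nakayama} Suppose that $a\leq x\vee ma$ and $m<1$ always imply $a\leq x$. Then $\CQ$ is rigid.\end{prop}

\begin{proof} Let $f\leq m\vee\id$ be a flat ideal of $(Q,d_R)$, with $m<1$. By \eqref{K},
\[f(x)\leq\bv_z(m\vee z)\big(f(x)\wedge(z\ra x)\big)\leq mf(x)\vee x.\]
Hence $f(x)\leq x$ for all $x$.\end{proof}

\section{Left continuous t-norms and splitting pairs}

The next theorem applies in particular to $[0,1]$ with any left continuous t-norm.

\begin{thm}\label{main} For a linearly ordered quantale $\CQ$, the following are equivalent:
\begin{enumerate}[(1)]
\item There are no elements $\rho<b<1$ such that, for all $p,q\in Q$,
\[p\&\rho<q\leq p\&b\ \Longrightarrow\ b\&q=q.\]
\item Every flat ideal is forward Cauchy.
\item Every flat ideal is irreducible.
\item Every Yoneda complete $\CQ$-ordered set is flat complete.
\item Every flat ideal of a $\CQ$-ordered set with two points is principal.
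\end{enumerate}
\end{thm}

We begin with a definition and two lemmas that do not need linearity. For $\rho<b<1$, consider the two $\CQ$-orders and the fuzzy set on $\{x,y\}$ given by
\[A_\rho(x,y)=B_{\rho,b}(x,y)=\rho,\quad A_\rho(y,x)=1,\quad B_{\rho,b}(y,x)=b,\qquad \phi_b(x)=b,\quad\phi_b(y)=1.\]
For both orders, $\phi_b$ is an inhabited fuzzy lower set that is not principal. It is a two-point relative of the flat ideals $b\vee(-\ra a)$ used in \cite{LZZ}.

\begin{defn} A pair $(\rho,b)$ with $\rho<b<1$ is a \emph{splitting pair} if $\phi_b$ is a flat ideal of $A_\rho$. This means that $(u,v)\mapsto v\vee bu$ preserves binary meets on $\{(u,v)\in Q^2\mid\rho u\leq v\leq u\}$.\end{defn}

\begin{lem}\label{split} Every splitting pair satisfies
\begin{equation}\label{S} q\wedge pb\leq p\rho\vee qb\quad\text{for all }p,q\in Q.\end{equation}
Conversely, suppose the lattice $Q$ is distributive and $\rho<b<1$ satisfy \eqref{S}. Then $(\rho,b)$ is a splitting pair, and $\phi_b$ is a flat ideal of $B_{\rho,b}$ too.\end{lem}

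\begin{proof} Preservation of the meet of $(p,p\rho)$ and $(q,q)$ says that $pb\wedge q=(p\rho\wedge q)\vee b(p\wedge q)$. This implies \eqref{S}.

For the converse it suffices to treat $B_{\rho,b}$, since its fuzzy upper sets include those of $A_\rho$. They are the pairs $(u,v)$ with $\rho u\leq v$ and $bv\leq u$. Given two such pairs, we have to show that
\[(v_1\vee bu_1)\wedge(v_2\vee bu_2)\leq r,\quad\text{where } r=(v_1\wedge v_2)\vee b(u_1\wedge u_2).\]
If $q\leq bu_2$, then \eqref{S} gives $q\leq v_2\vee bq$. The same applies to $bq$, so $q\leq v_2\vee b^2q$. By distributivity,
\[q\leq(q\wedge v_2)\vee b^2q.\]
For $q=v_1\wedge bu_2$ we have $bq\leq u_1\wedge u_2$, hence $q\leq r$. By symmetry, $bu_1\wedge v_2\leq r$. For $q=bu_1\wedge bu_2$ we then obtain $q\leq(bu_1\wedge v_2)\vee b(u_1\wedge u_2)\leq r$. Distributivity finishes the proof.
\end{proof}

In a linearly ordered quantale, \eqref{S} is equivalent to the implication displayed in Theorem \ref{main}(1). So that condition says that there are no splitting pairs.

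Write $s\prec s'$ if $s<s'$ and no element lies strictly between them.

\begin{lem}\label{cover} Let $1$ be join irreducible and let $f$ be a perturbation. If some interval $[x,f(x)]$ contains elements $s\prec s'$, then $\CQ$ has a splitting pair.\end{lem}

\begin{proof} Put $\pi=s'\ra s$, so that $\pi<1$. Join irreducibility gives $f(\pi)<1$.

\textbf{Step 1}. If $a,a'\not\leq\pi$, then $aa'\not\leq\pi$. Indeed, as $s\prec s'$, the relation $a\not\leq\pi$ is equivalent to $s\vee as'=s'$. Hence $s'=s\vee a(s\vee a's')=s\vee aa's'$.

\textbf{Step 2}. $\pi<f(\pi)$. The element $s'\wedge(z\ra s)$ equals $s'$ if $z\leq\pi$, and equals $s$ otherwise. Since $s'\leq f(x)\leq f(s)$, equation \eqref{K} gives
\[s'=\bv_zf(z)\big(s'\wedge(z\ra s)\big)\leq f(\pi)s'\vee s.\]
So $f(\pi)\not\leq\pi$.

\textbf{Step 3}. $(\pi,f(\pi))$ is a splitting pair. Let $g:(Q,d_R)\lra A_\pi$ send the elements below $\pi$ to the first point of $A_\pi$, and all other elements to the second point. If $z\leq\pi$ and $w\not\leq\pi$, then $w(w\ra z)\leq\pi$, so $d_R(z,w)\leq\pi$ by Step 1. Thus $g$ preserves $\CQ$-order. The flat ideal $g^\ra(f)$ has value $f(\pi)\vee\pi=f(\pi)$ at the first point and $1$ at the second. So it is $\phi_{f(\pi)}$.
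\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] A complete chain is meet continuous and dually meet continuous, and its top element is approximated. Hence $(2)\Leftrightarrow(3)$ by Theorem \ref{IW}. By Proposition \ref{coprime}, forward Cauchy ideals of finite $\CQ$-ordered sets are principal, so these sets are Yoneda complete. It is now clear that (2) implies (4) and (5).

$(4)\Rightarrow(1)$ and $(5)\Rightarrow(1)$. If (1) fails, then $\phi_b$ is a flat ideal of $B=B_{\rho,b}$ by Lemma \ref{split}. It has no supremum, because $\sub(\phi_b,B(-,x))=b<1$ and $\sub(\phi_b,B(-,y))=b\ra\rho<1$. So (4) and (5) both fail.

$(1)\Rightarrow(2)$ By Theorem \ref{FW} and Lemma \ref{split}, it suffices to produce a splitting pair from a perturbation $f$. Note that $f(z)<1$ whenever $z<1$. Fix $x$ with $x<f(x)$. By Lemma \ref{cover}, we may assume that $[x,f(x)]$ contains no pair $s\prec s'$.

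\textbf{Step 1}. There is some $w$ such that $f(w)^n>w$ for all $n\geq1$.

By \eqref{K} with $p=1$ and $q=f(x)$, there is some $z$ for which $c=f(x)\wedge(z\ra x)$ satisfies $f(z)c>x$. Then $x<c\leq f(x)$, and our assumption gives $c=\bv\{s\mid x<s<c\}$. Since multiplication preserves joins, $f(z)s>x$ for some $s$ with $x<s<c$. Put $v=s\ra x$, so that $v<f(z)$. If $u>v$, then $us>x$, and so $u\ra x<s$. Therefore \eqref{K} yields
\[c=\bv_uf(u)\big(c\wedge(u\ra x)\big)\leq f(v)c\vee s,\]
whence $f(v)c=c$.

If no power of $f(v)$ is below $v$, take $w=v$. Otherwise $vc=c$, hence $f(z)c=c$, and so $f(z)^nc=c$ for all $n$. As $zc\leq x<c$, no power of $f(z)$ is below $z$. In this case take $w=z$.

\textbf{Step 2}. There is a splitting pair.

Let $P=\{a\in Q\mid a^n\leq w\text{ for some }n\geq 1\}$. This is a lower set with $w\in P$ and $f(w)\notin P$. By linearity, its complement is closed under multiplication. Since $z(z\ra a)\leq a$, it follows that
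\begin{equation}\label{residual} a\in P,\ z\notin P\ \Longrightarrow\ z\ra a\in P.\end{equation}
Put $e=\bv P$ and $b=\bv_{a\in P}f(a)$. Every element outside $P$ is above $e$. In particular $e\leq f(w)<1$, and therefore
\[e\leq f(w)\leq b\leq f(e)<1.\]
Split the join in \eqref{K} according as $z\in P$ or not. For all $a\in P$ and $p,q\in Q$ this gives
\begin{equation}\label{estimate} q\wedge pf(a)\leq qb\ \vee\ p\bv_{z\notin P}(z\ra a).\end{equation}

\textbf{Case 1}. $e<b$. By \eqref{residual}, the right side of \eqref{estimate} is at most $qb\vee pe$. Taking the join over $a\in P$ shows that $(e,b)$ satisfies \eqref{S}.

\textbf{Case 2}. $e=b$. Then $b=e=f(w)\notin P$. By \eqref{residual}, $\rho=e\ra w$ lies in $P$, so $\rho<b$. For $z\notin P$ we have $z\ra w\leq\rho$. Thus \eqref{estimate} with $a=w$ shows that $(\rho,b)$ satisfies \eqref{S}.

In both cases Lemma \ref{split} gives a splitting pair.
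\end{proof}

If $(\rho,b)$ is a splitting pair in a chain, then $b$ is a non-trivial idempotent, as one sees by taking $p=1$ and $q=b$. For a continuous t-norm, an idempotent $b$ acts as the identity on $[0,b]$, so each non-trivial idempotent gives a splitting pair $(0,b)$. This recovers the main theorem of \cite{LZZ}. The first observation also gives the following.

\begin{cor} For a left continuous t-norm without non-trivial idempotents, forward Cauchy ideals, flat ideals and irreducible ideals coincide.\end{cor}

\begin{exmp} Let $n:[0,1]\lra[0,1]$ be order reversing, with $n(1)=0$ and $x\leq n(n(x))$ for all $x$. The \emph{weak nilpotent minimum} \cite{EG} is the left continuous t-norm with $x\&y=\min\{x,y\}$ if $y>n(x)$, and $x\&y=0$ otherwise. Its non-zero idempotents form the set $U=\{x\mid n(x)<x\}$. We claim that the three kinds of ideals coincide if and only if $n$ is injective on $U$.

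Suppose $n(\rho)=n(b)$ for some $\rho<b$ in $U$. We may take $b<1$. Each interval $(p\&\rho,p\&b]$ is contained in $(\rho,b]$, on which $b$ acts as the identity. So $(\rho,b)$ is a splitting pair.

Conversely, let $(\rho,b)$ be a splitting pair. Then $b\in U$, and taking $p=1$ shows that $n(b)\leq\rho$. If $n(\rho)=n(b)$, then $n$ is constant on $(\rho,b]\subseteq U$. If $n(\rho)>n(b)$, then $p=n(\rho)$ satisfies $p\&\rho=0<p\&b$. Hence $b\&q=q$ for all small $q$, which forces $n(b)=0=n(1)$. The claim is proved.

For instance, let $n=\frac23$ on $[\frac13,\frac23]$ and $n(x)=1-x$ elsewhere. The three kinds of ideals coincide, although the t-norm has a continuum of idempotents and fails the law of double negation. Next, let $n=\frac34$ on $[\frac14,\frac13]$, $n=\frac13$ on $[\frac23,\frac34]$, and $n(x)=1-x$ elsewhere. Now $\CF\neq\CW$, although no $b\in(0,1)$ acts as the identity on $[0,b]$.
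\end{exmp}

A lattice is \emph{weakly atomic} if every interval $[x,y]$ with $x<y$ contains a pair $s\prec s'$. Algebraic lattices, and finite ones in particular, are weakly atomic and meet continuous \cite{CD}.

\begin{thm}\label{atomic} Let the lattice $Q$ be weakly atomic. Then $\CF=\CW$ if and only if $\CQ$ is meet continuous, has an approximated unit, and has no splitting pair. In particular, a finite quantale satisfies $\CF=\CW$ if and only if $1$ is join irreducible and there is no splitting pair.\end{thm}

\begin{proof} Sufficiency follows from Theorem \ref{FW} and Lemma \ref{cover}. Necessity follows from Theorem \ref{FW} and Proposition \ref{coprime}, since $\phi_b$ is not principal.\end{proof}

\begin{exmp} Let $*$ be a continuous t-norm. Let $\Delta$ be the quantale of maps $a:[0,\infty]\lra[0,1]$ with $a(\gamma)=\sup_{\beta<\gamma}a(\beta)$, under the multiplication $(a\&a')(\gamma)=\sup_{\alpha+\beta\leq\gamma}a(\alpha)*a'(\beta)$. The $\Delta$-ordered sets are the probabilistic quasi-metric spaces. The lattice $\Delta$ is completely distributive and its unit is approximated \cite{HR}, so $\CI=\CW$ by Theorem \ref{IW}. We show that $\CF=\CW$ if and only if $*$ is Archimedean.

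If $r$ is a non-trivial idempotent of $*$, let $b\in\Delta$ have value $r$ on $(0,\infty]$. Then $b\&p=b\wedge p$ for all $p$, so $(0,b)$ satisfies \eqref{S} and $\CF\neq\CW$.

Now let $*$ be Archimedean, and suppose $a\leq x\vee(m\&a)$ with $m$ smaller than the unit. Choose $\varepsilon\in(0,1)$ with $m(\varepsilon)\leq1-\varepsilon$. Extending all maps by $0$ to negative arguments, we have
\[(m\&a)(\gamma)\leq\max\{(1-\varepsilon)*a(\gamma),\ a(\gamma-\varepsilon)\}.\]
If $a(\gamma)>x(\gamma)$ for a finite $\gamma$, it follows that $a(\gamma-\varepsilon)=a(\gamma)>x(\gamma-\varepsilon)$. Repeating this leads to a negative argument, which is absurd. So $a\leq x$, and Proposition \ref{nakayama} and Theorem \ref{FW} give $\CF=\CW$.
\end{exmp}

\section{Finite fuzzy orders do not detect rigidity}

Theorems \ref{main} and \ref{atomic} suggest that rigidity might always be replaced by the absence of splitting pairs. This is false even for completely distributive quantales.

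\begin{thm}\label{counter} There is a completely distributive quantale $\CQ$ with an approximated unit such that
\begin{enumerate}[(1)]
\item some flat ideal is neither forward Cauchy nor irreducible;
\item every flat ideal of a finite $\CQ$-ordered set is principal.
\end{enumerate}
\end{thm}

The construction combines Day convolution \cite{Day} with Jenei's rotation \cite{Jenei}. We recall the latter first. For a quantale $R$, let $\overline R=\{\overline r\mid r\in R\}$ be a copy of $R$ with the reverse order. Let $\widehat R=\overline R\cup R$, with all of $\overline R$ placed strictly below all of $R$. Extend the multiplication of $R$ commutatively by
\[r\,\overline{r'}=\overline{r\ra r'},\qquad\overline r\,\overline{r'}=\overline1.\]
Then $\widehat R$ is a quantale with bottom $\overline1$. Its negation interchanges $r$ and $\overline r$, so it satisfies the law of double negation. If $R$ is completely distributive, so is $\widehat R$.

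\begin{proof}[Proof of Theorem \ref{counter}] Let $X=[0,1)$, let $\mathcal B$ be the Boolean algebra of finite unions of intervals $[a,a')\subseteq X$, and let $\mu$ be Lebesgue measure.

\textbf{Step 1}. An auxiliary quantale $H$.

Let $H$ consist of the maps $\xi:[0,1]\times\mathcal B\lra[0,\infty]$ such that
\begin{equation}\label{lip}\xi(a,V)\leq\xi(a',W)+\mu(V\setminus W)\quad\text{for all }a\leq a'\text{ and }V,W\in\mathcal B.\end{equation}
Give $H$ the \emph{reverse} of the pointwise order. It is closed under pointwise infima and suprema, hence completely distributive. Define
\[(\xi\eta)(a,V)=\inf_{W\subseteq V}\{\xi(a,W)+\eta(a,W)+\mu(V\setminus W)\}.\]
The map $\xi\eta$ is increasing in $a$. To verify \eqref{lip} for two sets $V,V'$, compare the term of $W'\subseteq V'$ with that of $W'\cap V\subseteq V$. So $\xi\eta\in H$. The multiplication is commutative and distributes over joins. By \eqref{lip}, its unit is the zero function, which is the top of $H$. It is associative because, by \eqref{lip} again,
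\[((\xi\eta)\zeta)(a,V)=\inf_{W\subseteq V}\{\xi(a,W)+\eta(a,W)+\zeta(a,W)+\mu(V\setminus W)\}.\]

For $a\in[0,1]$ and $U\in\mathcal B$, define $\langle a,U\rangle\in H$ by
\[\langle a,U\rangle(a',V)=\begin{cases}\mu(V\setminus U),&a'\leq a,\\ \infty,&a'>a.\end{cases}\]
In the order of $H$, this element increases with $a$ and with $U$. Moreover,
\[\langle a,U\rangle\langle a',U'\rangle=\langle\min\{a,a'\},U\cap U'\rangle,\]
the infimum in the product being attained at $W=V\cap U\cap U'$.

\textbf{Step 2}. The quantale $\CQ$.

For $s\in[0,1]$, put
\[\Sigma_s=\{(a,V)\mid a\leq s,\ V\cap[a,s)=\varnothing\}.\]
Let $\chi_s(\xi)$ be the restriction of $\xi$ to $\Sigma_s$, and let $R_s=\chi_s(H)$. If $(a,V)\in\Sigma_s$ and $W\subseteq V$, then $(a,W)\in\Sigma_s$. Hence $\chi_s(\xi\eta)$ depends only on $\chi_s(\xi)$ and $\chi_s(\eta)$. So $R_s$ is a completely distributive quantale, and $\chi_s$ preserves products and all joins and meets. Since $(s,V)\in\Sigma_s$ for every $V$, we may identify $\xi\in H$ with the family $(\chi_s(\xi))_s$. Put
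\[M=\prod_s\overline{R_s},\qquad Q=M\cup H\subseteq\prod_s\widehat{R_s}.\]
Every element of $M$ is below every element of $H$. Thus $Q$ is closed in the product under all joins and meets, and it is closed under multiplication. So it is a completely distributive quantale. The projections $\pi_s:Q\lra\widehat{R_s}$ are surjective, jointly injective, and preserve products and all joins and meets.

Put $\delta_s(q)=q(s,X)$ for $q\in H$, and $\delta_s(q)=\infty$ for $q\in M$. Then $\delta_s$ turns joins into infima. By \eqref{lip}, $\xi(a,V)\leq\delta_s(\xi)$ for $\xi\in H$ and $a\leq s$. Hence
\begin{equation}\label{delta}\pi_s(q)=1\iff\delta_s(q)=0,\qquad\qquad q=1\iff\delta_1(q)=0.\end{equation}
In particular, the unit of $\widehat{R_s}$ is join irreducible. If $S\subseteq Q$ has join $1$ and $\varepsilon>0$, then $S$ contains some $\xi\in H$ whose values are all at most $\varepsilon$. So the constant functions $\varepsilon>0$ are totally below $1$. They form a chain with join $1$, and therefore the unit of $\CQ$ is approximated.

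\textbf{Step 3}. Proof of (1).

On the set $A=[0,1]$ define
\[A(a,s)=\begin{cases}1,&s\leq a,\\ \langle a,X\setminus[a,s)\rangle,&a<s,\end{cases}\qquad\qquad\phi(a)=\langle a,X\rangle.\]
The element $A(a,s)$ decreases as $s$ increases or $a$ decreases, and $A(a,s)A(s,u)=A(a,u)$ for $a<s<u$. So $A$ is a $\CQ$-ordered set. We have $\phi(s)\leq\phi(a)$ for $s\leq a$, and $A(a,s)\leq\phi(a)$ for $a<s$. So $\phi$ is a fuzzy lower set. It is inhabited since $\phi(1)=1$.

We claim that $\pi_s\phi(a)=\pi_sA(a,s)$ for all $a$ and $s$. If $s\leq a$, both sides are $1$. If $a<s$, let $(a',V)\in\Sigma_s$. For $a'>a$, both functions have value $\infty$ at $(a',V)$. For $a'\leq a$, both vanish there, because $V$ misses $[a,s)$. This proves the claim. Consequently, for each fuzzy upper set $\psi$,
\[\pi_s(\phi\otimes\psi)=\pi_s\Big(\bv_aA(a,s)\psi(a)\Big)=\pi_s\psi(s).\]
The projections preserve meets and are jointly injective, so $\phi$ is flat.

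Let $m=\bv_{a<1}\phi(a)$. Then $\delta_1(m)=\infty$, so $m<1$ and $\phi\not\leq m$. Clearly $\phi\leq m\vee A(-,1)$. But $\phi(0)=\langle0,X\rangle\not\leq\langle0,\varnothing\rangle=A(0,1)$. Thus $\phi$ is not coprime, and so it is neither forward Cauchy nor irreducible.

\textbf{Step 4}. Proof of (2).

Let $\phi$ be a flat ideal of a finite $\CQ$-ordered set $B$. Applying $\pi_s$ to all values gives an $\widehat{R_s}$-ordered set $\pi_sB$ and an inhabited fuzzy lower set $\pi_s\phi$ of it. Each fuzzy upper set $\psi$ of $\pi_sB$ is the image of a fuzzy upper set of $B$, namely of $\bv_xq_xB(x,-)$, where $\pi_s(q_x)=\psi(x)$. Hence $\pi_s\phi$ is flat. By Theorem \ref{known}(3) it is irreducible, hence coprime, hence principal. So for each $s$ there is some $z_s\in B$ with
\begin{equation}\label{local}\pi_s\phi=\pi_sB(-,z_s).\end{equation}
In particular $\delta_s(\phi(z_s))=0$, and $\phi(z_1)=1$ by \eqref{delta}.

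Fix $s$, and let $s\leq a<a'\leq1$. Put $V=X\setminus[a,a')$. The element $\phi(z_a)$ belongs to $H$ and vanishes at $(a,V)\in\Sigma_{a'}$. By \eqref{local} for $a'$, the same is true of $B(z_a,z_{a'})$. So \eqref{lip} gives
\[\delta_s(B(z_a,z_{a'}))\leq\mu(X\setminus V)=a'-a.\]
Since $B$ is finite, $\delta_s(B(-,-))$ takes only finitely many values. Hence there is an $\varepsilon>0$ such that $\delta_s(B(z_a,z_{a'}))=0$ whenever $s\leq a<a'\leq1$ and $a'-a<\varepsilon$. Going from $s$ to $1$ in steps smaller than $\varepsilon$, we get $\pi_sB(z_s,z_1)=1$ from \eqref{delta} and transitivity. Now \eqref{local} yields $\pi_s\phi\leq\pi_sB(-,z_1)$.

As $s$ is arbitrary, $\phi\leq B(-,z_1)$. The reverse inequality holds because $\phi(z_1)=1$. So $\phi$ is principal.
\end{proof}

\end{document}
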